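# Exactly quantized displacement in lossy Aubry-André-Harper chains with interactions and on-site disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average displacement before decay is a topological index for one excitation in a clean lossy dimer chain. We show that it stays exactly quantized for any number of bosons or fermions, with arbitrary interactions, dephasing and nonlinear absorption on the lossy sites. The potentials and loss rates of these sites may be random and of any strength. The only condition on the lossy sites is that they be mirror symmetric in distribution. The result holds for the extended Aubry-André-Harper chain at every rational frequency, and we give the displacement in closed form at every length. For a single excitation it extends to every time-reversal-invariant multiband chain with one lossy site per cell. Finally, we classify the independent hopping disorders of the dimer that can be added without losing this protection. Apart from constant or identically distributed bonds, they are exactly the gamma distributions.

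## I. INTRODUCTION

The Aubry-André-Harper (AAH) model [1,2] is a chain with a periodic or quasiperiodic modulation. Its gaps host edge states inherited from the quantum Hall effect [3], which have been observed in waveguide arrays [4].

Loss gives access to this topology from the bulk. Rudner and Levitov [5] considered a dimer chain with one lossy sublattice. They showed that the mean displacement of a particle before decay is a winding number, and this was confirmed in waveguides [6]. Zhao, Shi, Yu and Yi [7] found numerically that the displacement also signals the topological phase of the extended AAH dimer. They left the case of several excitations open. They studied disorder only for the zero-energy edge state, which on-site disorder splits.

The single-particle result has been extended in two directions. Rudner, Levin and Levitov [8] classified multiband chains with one lossy site per cell. Under a restriction on the hoppings they found a quantized displacement plus a nonuniversal background, and they left the general relation open. A trimer was treated in Ref. [9]. Rakovszky, Asbóth and Alberti [10] proved quantization for chiral chains with hopping disorder and uniform loss.

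Outside these settings, quantization has been expected to fail. References [5,8] anticipate that breaking translation symmetry rounds the step, the exception in Ref. [8] being chiral disorder. Rapedius and Korsch [11] found that mean-field interactions destroy the step, and traced this to the lossless sublattice.

We prove that interactions and chiral-symmetry-breaking disorder on the *lossy* sublattice leave the quantization exact. The reason is that the absorption statistics have a mirror symmetry that the lattice itself lacks. For one particle in a clean dimer, this symmetry reduces to the rotation relating $k$ and $-k$ in Ref. [5]. It is a latent symmetry in the sense of Ref. [12], and it is needed only on average, as in Ref. [13]. Here it is used to control dissipative many-body dynamics.

Section II treats many excitations on an open chain. Section III treats one excitation on an infinite multiband chain. Section IV classifies the admissible hopping disorder. Section V describes a measurement, and Sec. VI concludes. All results are analytical.

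## II. TOPOLOGICAL PROPERTIES WITH MANY EXCITATIONS

Consider the extended AAH Hamiltonian

$$
H_0=\sum_n t_n\,(c_{n+1}^\dagger c_n+\mathrm{h.c.})+\sum_n v\cos(2\pi np/q+\theta_v)\,c_n^\dagger c_n, \tag{1}
$$

with $t_n=1+\lambda\cos(2\pi np/q+\theta)\neq0$ and $q\ge2$. The excitations are bosons or fermions. The open chain has $q(L+1)-1$ sites, and every $q$th site is lossy. We write $b_m=c_{qm}$ for $m=1,\dots,L$. The case $q=2$ is the dimer of Ref. [7].

The other sites form $L+1$ identical segments, labeled $j=0,\dots,L$. A segment is a tridiagonal matrix with nonzero off-diagonal entries. It therefore has distinct energies $\varepsilon_s$, $s=1,\dots,q-1$, and real eigenvectors $\phi_s$ with nonzero end components. Let $a_{s,j}$ annihilate mode $s$ of segment $j$. Then

$$
H=H_A+V+V^\dagger+H_E,\qquad H_A=\sum_{s,j}\varepsilon_s a_{s,j}^\dagger a_{s,j},\qquad V=\sum_{s,m}b_m^\dagger (T_sa_s)_m, \tag{2}
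$$

$$
(T_sa_s)_m=u_s\,a_{s,m-1}+w_s\,a_{s,m},\qquad u_s=t_{q-1}\phi_s(q-1),\quad w_s=t_q\phi_s(1). \tag{3}
$$

For the dimer, $u=1-\lambda\cos\theta$ and $w=1+\lambda\cos\theta$. Unless stated otherwise, the arguments below also allow nonzero $u_s,w_s$ that depend on $m$.

**Environment.** The term $H_E$ contains the potential of the lossy sites and anything else that we add there. The state obeys

$$
\dot\rho=-i[H,\rho]+\sum_\ell\Big(A_\ell\rho A_\ell^\dagger-\tfrac12\{A_\ell^\dagger A_\ell,\rho\}\Big). \tag{4}
$$

We call $\mathcal E=(H_E,\{A_\ell\})$ the environment, and we require the following.

1. $H_E$ and the $A_\ell$ are built from the $b_m$ and $b_m^\dagger$ alone. They may depend on time, with bounded coefficients.
2. $H_E$ conserves $N_B=\sum_m b_m^\dagger b_m$. Each $A_\ell$ either conserves $N_B$ or removes a definite number of excitations from one site.
3. After some finite time, the jumps include $\sqrt{2\Gamma_m}\,b_m$ on every lossy site, with $\Gamma_m\ge\Gamma_0>0$.

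We also allow finitely many instantaneous measurements, rearrangements or removals of excitations on the lossy sites. This class contains on-site disorder, loss disorder, interactions of any range, dephasing and multiphoton absorption. The *absorption record* is the list of times and sites at which excitations are removed.

**Initial state.** The lossy sites are empty. Family $s$ holds $n_s$ excitations, with all Fock configurations on its $L+1$ modes equally likely. Mixtures of such states are allowed, and $n_s$ is then the mean number. Three examples are:

- one excitation on a random lossless site;
- the pure state with one fermion on every lossless site;
- independent thermal light of equal intensity in all lossless sites.

We put $f_s=n_s/(L+1)$ and $n=\sum_sn_s$.

**Dark states.** The $L\times(L+1)$ matrix $T_s$ has rank $L$. Its kernel is spanned by the unit vector

$$
\xi_s(j)\propto\prod_{m=1}^{j}(-u_{s,m}/w_{s,m}). \tag{5}
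$$

For Eq. (1) these are the edge states of Ref. [3], one for each gap. They vanish on the lossy sites and are therefore dark. We call the modes orthogonal to them bright.

### A. Hidden mirror symmetry

Let $R$ be the reflection $m\to L+1-m$ of the lossy sites, and let $\mathcal E^R$ be the reflected environment. Define $J_s=T_sT_s^{\mathsf T}$. Dropping the index $s$, its nonzero entries are

$$
J_{mm}=u_m^2+w_m^2,\qquad J_{m,m+1}=J_{m+1,m}=w_mu_{m+1}. \tag{6}
$$

Our symmetry assumption is

> **(M)** The pair $(\{J_s\},\mathcal E)$ has the same distribution as $(\{RJ_sR\},\mathcal E^R)$.

For the hoppings of Eq. (1), each $J_s$ is a symmetric Toeplitz matrix. Hence $RJ_sR=J_s$, even though the chain is not mirror symmetric when $|u_s|\ne|w_s|$. Condition (M) then concerns only the environment. It holds for uniform density-density interactions and for independent, identically distributed (i.i.d.) on-site parameters. It also holds for an incommensurate cosine potential with a uniformly random phase.

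**Lemma 1.** *Under (M), the disorder-averaged distribution of the absorption record is invariant under $R$.*

*Proof.* Define

$$
d_{s,m}=(J_s^{-1/2}T_sa_s)_m\quad(1\le m\le L),\qquad d_{s,0}=\sum_j\xi_s(j)a_{s,j}. \tag{7}
$$

The rows of $J_s^{-1/2}T_s$ are orthonormal and orthogonal to $\xi_s$, so Eq. (7) is a canonical transformation. It leaves the environment untouched and gives

$$
H_A=\sum_{s}\sum_{m=0}^L\varepsilon_sd_{s,m}^\dagger d_{s,m},\qquad V=\sum_s\sum_{m,m'=1}^L b_m^\dagger\,(J_s^{1/2})_{mm'}\,d_{s,m'}. \tag{8}
$$

At fixed $\{n_s\}$ the initial state is proportional to the identity on that sector. It therefore has the same form in the $d$ modes as in the $a$ modes. Consequently the distribution of the record depends on the hoppings only through the $J_s$.

Now relabel $m\to L+1-m$ in both $b_m$ and $d_{s,m}$ for $m\ge1$. This preserves the initial state and reflects the record. It maps $(\{J_s\},\mathcal E)$ to $(\{RJ_sR\},\mathcal E^R)$. Averaging with (M) proves the claim. ∎

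Interactions could in principle trap excitations forever. The next lemma excludes this.

**Lemma 2.** *The occupation of each dark mode is conserved. The occupations of the lossy sites and of all bright modes tend to zero as $t\to\infty$.*

*Proof.* By Eq. (8), $d_{s,0}^\dagger d_{s,0}$ commutes with $H$ and with all operations of the environment. This proves the first statement.

For the second, fix the initial particle number, so that the Hilbert space is finite dimensional. Mixtures with finite mean number then follow by dominated convergence. At late times $\rho(t)$ is Lipschitz in $t$.

Let $P$ project on $N_B=0$, and let $Q=1-P$. The total particle number decreases at a rate of at least $2\Gamma_0\operatorname{Tr}Q\rho$. Thus $\operatorname{Tr}Q\rho$ is integrable and Lipschitz, so it tends to zero. By the Cauchy-Schwarz inequality, $\rho-P\rho P\to0$.

On the range of $P$, the operators $H_E$ and $A_\ell$ act as scalars, so they do not change $P\rho P$. Equation (4) therefore gives

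$$
\dot\rho=-i[H_A,P\rho P]-iVP\rho P+iP\rho PV^\dagger+o(1). \tag{9}
$$

In particular, $\frac{d}{dt}(Q\rho P)=-iVP\rho P+o(1)$. The matrix $VP\rho P$ is Lipschitz. If it did not tend to zero, its integrals over suitable late windows of a fixed short length would stay away from zero. This would contradict $Q\rho P\to0$. Hence $VP\rho P\to0$, and $\dot\rho=-i[H_A,\rho]+o(1)$.

Let $\sigma$ be a limit point of $\rho(t)$. Then $e^{-iH_A\tau}\sigma e^{iH_A\tau}$ is a limit point for every $\tau\geq 0$. It is supported on the range of $P$ and is annihilated by $V$. The states $b_m^\dagger|0\rangle$ are orthogonal, so

$$
\sum_se^{-i\varepsilon_s\tau}(T_sa_s)_m\,\sigma=0\qquad\text{for all }m\text{ and }\tau\ge0.
$$

Since the $\varepsilon_s$ are distinct, each term vanishes separately. By Eq. (7), $d_{s,m}\sigma=0$ for all $m\ge1$. ∎

### B. Average displacement as a many-body index

Place lossy site $m$ at position $m$ and segment $j$ at position $j+\frac12$. The center of the chain is $x_c=(L+1)/2$. Let $\hat X$ be the sum of the positions of the excitations present, and let $\mathcal N_m$ be the mean number absorbed at site $m$. The displacement per excitation is

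$$
\langle\Delta x\rangle=\frac1n\Big[\sum_m m\,\mathcal N_m+\langle\hat X\rangle_{t\to\infty}-\langle\hat X\rangle_{t=0}\Big]. \tag{10}
$$

References [5,7] count unit cells instead. If cell $m$ consists of segment $m-1$ and lossy site $m$, an absorbed excitation has $\Delta m=\Delta x-\frac12$.

Let $\bar x_s=\sum_j(j+\frac12)\xi_s(j)^2$ be the position of the dark state, and let $\mathbb E$ denote the disorder average.

**Theorem 1.** *In every sample,*

$$
n\langle\Delta x\rangle=\sum_sf_s(\bar x_s-x_c)+\mathcal B,\qquad \mathcal B=\sum_m(m-x_c)\,\mathcal N_m. \tag{11}
$$

*Under (M), $\mathbb E\mathcal B=0$. In particular, take the AAH hoppings and any environment that is mirror symmetric in distribution. With $\eta_s=\ln|u_s/w_s|$,*

$$
\boxed{\;\mathbb E\langle\Delta x\rangle=\sum_s\frac{n_s}{2n}\Big[\coth\big((L+1)\eta_s\big)-\frac{\coth\eta_s}{L+1}\Big]\;} \tag{12}
$$

*for every $L$. The bracket is read as zero at $\eta_s=0$, and it tends to $\operatorname{sgn}\eta_s$ as $L\to\infty$.*

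*Proof.* Initially each mode of family $s$ has mean occupation $f_s$, so $\langle\hat X\rangle_0=(L+1)x_c\sum_sf_s$.

By Lemma 2 only the dark modes survive, so $\sum_m\mathcal N_m=L\sum_sf_s$. The operator $\hat X$ is diagonal in $s$, and the coherences between dark and bright modes vanish by the Cauchy-Schwarz inequality. Thus $\langle\hat X\rangle_\infty=\sum_sf_s\bar x_s$. Substitution in Eq. (10) gives Eq. (11).

By Lemma 1, $\mathbb E\mathcal N_m=\mathbb E\mathcal N_{L+1-m}$, so $\mathbb E\mathcal B=0$.

For the AAH hoppings $\xi_s(j)^2\propto e^{2\eta_sj}$. Therefore

$$
\bar x_s-x_c=\frac12\,\frac{d}{d\eta}\ln\frac{\sinh[(L+1)\eta]}{\sinh\eta}\bigg|_{\eta=\eta_s},
$$

which gives Eq. (12). ∎

Equation (11) is an exact bulk-edge relation. In a long chain, each family is displaced by half a cell toward the end that carries its edge state. For the dimer, the limiting cell displacement is $-1$ when $\lambda\cos\theta>0$ and $0$ when $\lambda\cos\theta<0$.

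Interactions, filling, statistics and disorder strength do not even change the finite-size rounding of the step. No disorder average is needed when the environment is deterministic and mirror symmetric.

The proof of Lemma 1 uses only that the environment does not involve the $a$ modes. It therefore also applies when each lossy site is coupled to its own non-Markovian reservoir, the reservoirs being identical or i.i.d. In that case $\mathcal N_m$ is the final reservoir occupation. Equation (12) then holds whenever the reservoirs eventually absorb all bright excitations, which has to be assumed in place of Lemma 2. Non-Markovian decay was raised as a question in Ref. [8].

## III. TOPOLOGICAL PROPERTIES OF THE INFINITE CHAIN

We now use the definition of Refs. [5,7], with one excitation starting in a given cell of an infinite chain. Each cell contains one lossy site and $M$ lossless sites. The hoppings are real, translation invariant and of finite range, and otherwise arbitrary.

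With $\hat\psi(k)=\sum_m\psi_me^{-ikm}$, the clean Hamiltonian is

$$
H_0(k)=\begin{pmatrix}h(k)&g(k)\\ g(k)^\dagger&h_B(k)\end{pmatrix}, \tag{13}
$$

where $h$ is the $M\times M$ lossless block. The operator $H$ is obtained by adding $U_m-i\Gamma_m$ on the lossy site of cell $m$. The sequence $(U_m,\Gamma_m)$ is uniformly bounded and stationary, with $\Gamma_m\ge\Gamma_0>0$. Its distribution is invariant under $m\to-m$.

For an excitation starting on lossless site $a$ of cell $0$, let $\beta_m(t)$ be its amplitude on the lossy sites. Define

$$
\langle\Delta m\rangle_a=\sum_m m\int_0^\infty2\Gamma_m|\beta_m(t)|^2\,dt. \tag{14}
$$

Let $K(k)=(g,hg,\dots,h^{M-1}g)$. This matrix is invertible exactly when no eigenvector of $h(k)$ is orthogonal to $g(k)$, that is, when there is no dark Bloch state. Assume this for all $k$, and set

$$
W=\frac1{2\pi}\oint dk\;\partial_k\arg\det K(k). \tag{15}
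$$

This is the invariant of Ref. [8], up to the sign convention for $k$. Indeed, $K$ is the product of their phase-fixed eigenvector matrix, a positive diagonal matrix and a real Vandermonde matrix.

**Theorem 2.** *The sum in Eq. (14) converges absolutely, and*

$$
\sum_{a=1}^M\mathbb E\langle\Delta m\rangle_a=W. \tag{16}
$$

*Proof.* We first show exponential decay, uniformly in the disorder. Regard $H$ as one bounded operator on the square-integrable functions of site and disorder. Its spectrum lies in the closed lower half plane.

A real spectral point $\omega$ would be a boundary point of the spectrum. There would then be unit vectors $\psi_\nu=(\alpha_\nu,\beta_\nu)$ with $(H-\omega)\psi_\nu\to0$. The imaginary part of $\langle\psi_\nu,(H-\omega)\psi_\nu\rangle$ gives $\beta_\nu\to0$. It follows that $(h-\omega)\alpha_\nu\to0$ and $g^\dagger\alpha_\nu\to0$. Hence $g^\dagger h^i\alpha_\nu\to0$ for every $i$, so $K^\dagger\alpha_\nu\to0$ and $\alpha_\nu\to0$. This is a contradiction.

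The spectrum is thus a compact subset of the open lower half plane. So $\|e^{-iHt}\|\le Ce^{-ct}$ almost surely, with nonrandom $C$ and $c>0$.

Let $X=i\partial_k$ be the cell position. Since $[X,H]$ is bounded, Duhamel's formula gives $\|[X,e^{-iHt}]\|\le C'te^{-ct}$. Let $F$ map an initial state on the lossless sites to the function $(m,t)\mapsto\sqrt{2\Gamma_m}\,\beta_m(t)$. All probability is eventually absorbed, so $F^\dagger F=1$. Moreover $[X,F]$ is bounded. Hence Eq. (14) converges absolutely, and

$$
\langle\Delta m\rangle_a=\langle0,a|F^\dagger[X,F]|0,a\rangle. \tag{17}
$$

Next we exhibit the hidden mirror. Gram-Schmidt orthogonalization gives $K=YZ$, where $Y(k)$ is unitary and $Z(k)$ is upper triangular with positive diagonal. Both are smooth and periodic.

The entries of $K^\dagger K$ and $K^\dagger hK$ are the real numbers $g^\dagger h^ig$. Because the hoppings are real, $k\to-k$ acts as complex conjugation, so these numbers are even in $k$. Therefore the Cholesky factor $Z$ of $K^\dagger K$ is even. So are

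$$
Y^\dagger g=Ze_1,\qquad Y^\dagger hY=(Z^\dagger)^{-1}(K^\dagger hK)Z^{-1}.
$$

The real function $h_B$ is even as well. After the lossless sites are transformed by $Y$, the clean chain is thus invariant under $m\to-m$. The disorder is unaffected by this transformation.

Let $\tilde F=FY$ be the absorption map of the transformed chain, and put $G=\tilde F^\dagger[X,\tilde F]$. Then

$$
F^\dagger[X,F]=YGY^\dagger+Y[X,Y^\dagger]. \tag{18}
$$

By stationarity, $\mathbb EG$ commutes with translations, so it is multiplication by a matrix $\bar G(k)$. The mirror reverses $X$ and preserves the disorder distribution, so $\bar G(-k)=-\bar G(k)$. Summing Eq. (17) over $a$ gives

$$
\sum_a\mathbb E\langle\Delta m\rangle_a=\oint\frac{dk}{2\pi}\Big[\operatorname{tr}\bar G+i\operatorname{tr}Y\partial_kY^\dagger\Big]=\oint\frac{dk}{2\pi}\,\partial_k\arg\det Y.
$$

This equals $W$ because $\det Z>0$. ∎

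By the same mirror, an excitation starting on a lossy site has zero mean displacement. The background of Ref. [8] therefore vanishes in every time-reversal-invariant chain of this class, with or without disorder on the lossy sites. If the disorder is ergodic, an average over starting cells in one sample can replace $\mathbb E$.

For the AAH chain, $g_s=u_s+w_se^{-ik}$. Then $-W$ counts the families with $|w_s|>|u_s|$, which are the edge states at the left end. This agrees with Eq. (12).

## IV. ROBUSTNESS AGAINST HOPPING DISORDER

Reference [7] considered four kinds of disorder: intracell, intercell, on-site and loss. We now ask when all four can be present together in the dimer, with the on-site disorder placed on the lossy sites.

Take $u_m,w_m>0$ and write $y_m=u_m^2$ and $z_m=w_m^2$. Assume that these variables are mutually independent and independent of the environment. Each of the two sequences is i.i.d. and has a finite exponential moment.

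Call the hopping distribution *protected* if $\mathbb E\mathcal B/n\to0$ as $L\to\infty$, for all initial states of Sec. II and all environments that are mirror symmetric in distribution.

**Theorem 3.** *The hopping distribution is protected if and only if one of the following holds:*

*(i) $y$ and $z$ are both constant;*

*(ii) $y$ and $z$ have the same distribution;*

*(iii) $y$ and $z$ are gamma distributed with a common scale and arbitrary shapes $\kappa_u,\kappa_w$.*

*In these cases $\mathbb E\mathcal B=0$ for every $L$. In case (iii),*

$$
\lim_{L\to\infty}\mathbb E\langle\Delta x\rangle=\tfrac12\operatorname{sgn}(\kappa_u-\kappa_w). \tag{19}
$$

Case (iii) is a dimerized version of Dyson's chain [14]. Its hoppings can be arbitrarily small, so it has no spectral gap.

*Proof of sufficiency.* By Eq. (6), $RJR$ is distributed as the matrix $J$ of a chain in which the distributions of $y$ and $z$ are exchanged. Condition (M) is therefore immediate in cases (i) and (ii).

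For case (iii), assume without loss of generality that $\kappa_u>\kappa_w$. We use a recursion known from the discrete Toda lattice [15]. It rests on the following standard fact. Two independent gamma variables with a common scale and shapes $\kappa,\kappa'$ have a gamma sum of shape $\kappa+\kappa'$. The fraction contributed by the first is $\mathrm{Beta}(\kappa,\kappa')$ and is independent of the sum. Conversely, splitting such a sum by an independent beta fraction produces two independent gamma variables.

Split $y_1=y_1'+r_1$ into independent parts of shapes $\kappa_w$ and $\kappa_u-\kappa_w$. Then define

$$
z_m'=z_m+r_m,\qquad y_{m+1}'=\frac{y_{m+1}z_m}{z_m'},\qquad r_{m+1}=\frac{y_{m+1}r_m}{z_m'}. \tag{20}
$$

Each step maps the independent variables $(z_m,r_m,y_{m+1})$ to independent variables $(z_m',y_{m+1}',r_{m+1})$. Their shapes are $\kappa_u$, $\kappa_w$ and $\kappa_u-\kappa_w$. By induction, all $y_m'$ and $z_m'$ with $m\le L$ are independent, and their distributions are those of $y$ and $z$ exchanged.

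Equation (20) also gives

$$
y_m'+z_m'=y_m+z_m,\qquad z_m'y_{m+1}'=z_my_{m+1}.
$$

So the primed and unprimed chains have the same $J$. This proves (M), and Theorem 1 gives $\mathbb E\mathcal B=0$.

It remains to locate the dark state. We have $\xi(j)^2\propto e^{S_j}$ with $S_j=\sum_{m\le j}\ln(y_m/z_m)$. Almost surely $S_j/j\to\gamma=\mathbb E\ln y-\mathbb E\ln z$, which is positive for $\kappa_u>\kappa_w$. For each $\delta>0$, the weight of $\xi^2$ on $j\le(1-\delta)L$ is then at most $e^{-\gamma\delta L+o(L)}$. Hence $(\bar x-x_c)/(L+1)\to\frac12$, and bounded convergence gives Eq. (19). For equal shapes, $\mathbb E\bar x=x_c$ by symmetry.

*Proof of necessity.* Take thermal bosons with occupation $f$, an even length $L$, and integers $\mu>\nu\ge1$. We compare two mirror-symmetric environments.

In the first, the lossy sites have potential $\varepsilon$, equal to that of the lossless sites, and no loss until time $\tau$. At that time they are emptied, and uniform loss acts afterwards.

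The second differs by one operation just before the emptying. The occupations of each pair of lossy sites $(2i-1,2i)$ are measured. If they are $(\mu,\nu)$ or $(\nu,\mu)$, the $\nu$ excitations are moved to the other site of the pair.

This operation acts only on the lossy sites, which are then emptied. The subsequent state of the chain is therefore the same in both environments. The two values of $\mathcal B$ differ by exactly

$$
\nu\sum_{i=1}^{L/2}\big[P_i(\nu,\mu)-P_i(\mu,\nu)\big], \tag{21}
$$

where $P_i$ is the occupation distribution of pair $i$ at time $\tau$.

By Eq. (8), the state of the lossy sites at time $\tau$ is a mixture of coherent states. Up to a global phase, the amplitudes are $\beta=\sin(\tau J^{1/2})\zeta$, where the $\zeta_m$ are independent complex Gaussians of variance $f$. Thus $P_i(\mu,\nu)$ is the Gaussian average of

$$
\frac{|\beta_{2i-1}|^{2\mu}\,|\beta_{2i}|^{2\nu}}{\mu!\,\nu!}\;e^{-|\beta_{2i-1}|^2-|\beta_{2i}|^2}.
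$$

Since $|\sin x-x|\le|x|^3/6$, the variance of $\beta_m-\tau(J^{1/2}\zeta)_m$ is at most $f\tau^6(J^3)_{mm}/36$. All moments of $(J^3)_{mm}$ are bounded uniformly in $m$ and $L$. Hölder's inequality and Wick's theorem then give, uniformly in $i$ and $L$,

$$
\mathbb EP_i(\mu,\nu)=(f\tau^2)^{\mu+\nu}\big[\mathbb E\,p_{\mu\nu}+O(\tau^2)\big],
$$

$$
p_{\mu\nu}=\sum_{l\ge0}\binom\mu l\binom\nu l\,D_1^{\mu-l}D_2^{\nu-l}(z_1y_2)^l, \tag{22}
$$

where $D_m=y_m+z_m$.

Suppose that $\mathbb Ep_{\mu\nu}\ne\mathbb Ep_{\nu\mu}$. For a small fixed $\tau$, the average of Eq. (21) is then of order $L$, and protection fails in at least one of the two environments. So protection requires $\mathbb Ep_{\mu\nu}=\mathbb Ep_{\nu\mu}$.

The $l=0$ term is always symmetric, because $D_1$ and $D_2$ are i.i.d. Taking $\nu=1$ gives the case $l=1$ of

$$
\mathbb E[D^jz^l]\;\mathbb E[y^l]=\mathbb E[D^jy^l]\;\mathbb E[z^l],\qquad j\ge0. \tag{23}
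$$

For $\nu=2$, the $l=1$ term of Eq. (22) is $2\mu\,\mathbb E[D^{\mu-1}z]\,\mathbb E[Dy]$, which is symmetric by the case just obtained. The remaining term gives Eq. (23) for $l=2$.

We finish with a regression argument of the Laha-Lukacs type [16]. Let $\bar y,\bar z$ be the means of $y,z$, and let $\varphi_y(\omega)=\mathbb Ee^{-\omega y}$ and $\varphi_z(\omega)=\mathbb Ee^{-\omega z}$. Multiply Eq. (23) by $(-\omega)^j/j!$ and sum over $j$, for small $|\omega|$.

The case $l=1$ gives $\varphi_y'/(\bar y\varphi_y)=\varphi_z'/(\bar z\varphi_z)$. Hence $\varphi_y=e^{-\bar y\chi}$ and $\varphi_z=e^{-\bar z\chi}$ for a common function $\chi$, with $\chi(0)=0$ and $\chi'(0)=1$.

Put $\varsigma=-\chi''(0)\ge0$. The case $l=2$ becomes

$$
\frac{\bar y\chi'^2-\chi''}{\bar y+\varsigma}=\frac{\bar z\chi'^2-\chi''}{\bar z+\varsigma},\qquad\text{that is,}\qquad(\bar y-\bar z)(\chi''+\varsigma\chi'^2)=0. \tag{24}
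$$

If $\bar y=\bar z$, the two distributions coincide, which is case (ii). Otherwise $\chi'=1/(1+\varsigma\omega)$. This is case (i) for $\varsigma=0$ and case (iii) for $\varsigma>0$. ∎

The transition in Eq. (19) occurs at $\mathbb E\ln u=\mathbb E\ln w$, the known critical point of the Hermitian disordered chain [17].

The necessity statement says that *some* symmetric environment spoils quantization for every other hopping distribution. It does not say that all of them do. For example, uniform loss without interactions is covered by Ref. [10].

## V. EXPERIMENTAL SETUP

Equation (12) can be tested in waveguide arrays of the kind used in Ref. [6], terminated by lossless guides at both ends. The lossless guides are fed with mutually incoherent thermal light of equal intensity. The light scattered from each lossy guide gives $\mathcal N_m$, and the output intensity gives $\langle\hat X\rangle_\infty$. The lossy guides may have a Kerr nonlinearity, two-photon absorption, and random widths and loss rates.

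A large disorder ensemble is not needed. Take any fixed pattern of on-site parameters and its mirror image, with the same AAH hoppings in both. This pair satisfies (M), so the mean of the two measurements obeys Eq. (12) exactly.

## VI. CONCLUSION

We have shown that the average displacement is an exact topological index for interacting excitations, provided that the interactions and on-site disorder act on the lossy sites and are mirror symmetric in distribution. On an open AAH chain it is fixed by the positions of the dark edge states, at every length and every rational frequency. For one excitation on an infinite time-reversal-invariant chain, it equals the multiband winding number with no background. Among independent hopping disorders of the dimer, only the gamma family retains this protection away from the clean and equal-distribution cases.

The results do not cover interactions or random potentials on the lossless sites. They also do not cover bosonic initial states such as the localized condensate of Ref. [11]. In those cases the transformation (7) changes the interaction, the potential or the initial state.
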